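\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\Scal}{\mathcal S}
\newcommand{\cC}{c\,\mathcal C}
\newcommand{\cS}{c\,\mathcal S}
\newcommand{\NN}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
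\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\title{Resolution model categories without group objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bousfield's resolution model structure on the cosimplicial objects over a left proper model category is built from injective models which must be group objects in the homotopy category. For an arbitrary class of injective models, we show that the structure exists if and only if a product condition and a solution set condition hold. In combinatorial model categories, the second condition holds for all accessible classes and, given enough strongly compact cardinals, for all sets. We deduce that every accessible simplicial triple on spaces which preserves weak equivalences has a right proper resolution model structure. Neither condition can be omitted. The structure does not exist for $K(A_5\times SL_5(\Q),1)$. For the mapping spaces into a certain countable $1$--type, it exists if there is a strongly compact cardinal and does not exist if there is no measurable cardinal.
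\end{abstract}

\section{Introduction}

In \cite{DKS}, Dwyer--Kan--Stover constructed a model category of simplicial resolutions of pointed spaces, and Bousfield \cite{Bou} developed this into a general cosimplicial theory. His existence theorem \cite[Theorems 3.3 and 12.4]{Bou} gives a simplicial model structure on the category $\cC$ of cosimplicial objects over a left proper model category $\C$, for each class $\G$ of injective models which are \emph{group objects} in $\Ho\C$. This hypothesis excludes resolutions by $n$--types, by homologically local spaces, by spaces with finite homotopy groups, and by the values of a general triple. In the present work, we determine exactly when the model structure exists without it, assuming that $\C$ is bicomplete.

We keep Bousfield's $\G$--fibrations, and hence his resolutions. In a simplicial model structure with these fibrations, a cofibrant object $K^\bullet$ must give a Kan complex $\Hom(K^\bullet,F)$ for each fibrant $\G$--injective $F$. We call a Reedy cofibrant object with this property a \emph{Kan object}, and we ask that the cofibrant objects be precisely the Kan objects. There is at most one such \emph{$\G$--resolution model structure}, and for group objects it is Bousfield's. Our main result (Theorem \ref{thm:3.2}) says that \emph{it exists if and only if a product condition {\rm(P)} and a solution set condition {\rm(S)} hold.} The central step is a construction of Kan approximations by a tower which becomes stationary in each degree. This takes the place of a cosmall object argument, which is unavailable for spaces.

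When $\C$ is combinatorial, we show that (S) holds for all accessible classes and all algebraically compact classes (Theorem \ref{thm:4.2}). Given a proper class of strongly compact cardinals, it therefore holds for every set $\G$. Condition (P) follows from a flatness condition, which also characterizes right properness (Theorem \ref{thm:5.2}). We deduce that \emph{every accessible simplicial triple on spaces which preserves weak equivalences has a right proper resolution model structure} (Theorem \ref{thm:5.5}). For these triples, both algebraic hypotheses of \cite[7.5]{Bou} are thus removed. The same conclusion holds for the $f$--local spaces, for the mapping spaces into degreewise finite Kan complexes, and for \'etale resolutions of commutative rings.

One might hope that the model structure always exists, but \emph{both conditions can fail for pointed spaces}. Condition (P) fails for $K(A_5\times SL_5(\Q),1)$ with its loop spaces, and also for an accessible class (Theorem \ref{thm:6.1}). There is a countable $1$--type $G$ whose mapping spaces $G^C$ satisfy (P), but fail (S) if there is no measurable cardinal. For this class, \emph{the existence of the model structure is independent of ZFC}, provided that a strongly compact cardinal is consistent (Theorem \ref{thm:7.1}).

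Our cofibrations and weak equivalences between Kan objects are detected by the functors $\Hom(-,F)$, as in \cite{Bou}. For weak equivalences, this cannot be extended to all objects (see \ref{sec:6.3}). We do not assert that the new model categories are left proper.

The earlier existence theorems known to us are of three kinds, usually stated in simplicial form. Some assume that all objects satisfy the Kan condition. Others assume that the projective generators are small, which rarely holds in the dual of a familiar model category. Both kinds go back to Quillen \cite[II\S4]{Qui}; see also Christensen--Hovey \cite{CH}, H\"ormann \cite{Hor}, and Mazel-Gee \cite{MG}. Balderrama--Pstr\c{a}gowski \cite{BP} characterize the first assumption, for theories, by Malcev operations. Theorems of the third kind concern extensive categories \cite{GHSS,Hor}. Our setting is closest to that of Henry \cite{Hen}, whose methods produce weak and semi-model structures from accessible factorization systems, and we use his notion of acyclic fibration. We also borrow the bicosimplicial methods of \cite[\S6]{Bou}, Rezk's use of bar constructions to prove properness \cite{Rez}, and Garner's use of free algebras to construct factorizations \cite{Gar}.

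By a ``space'' we mean a simplicial set. The remaining sections are:
\begin{enumerate}
\item[2.] Kan objects and resolution equivalences
\item[3.] The existence criterion
\item[4.] Solution sets in combinatorial model categories
\item[5.] Flat classes give resolution model categories
\item[6.] The product condition can fail
\item[7.] The solution set condition depends on set theory
\end{enumerate}

\section{Kan objects and resolution equivalences}

Throughout, $\C$ is a left proper model category with all small limits and colimits, and $*$ is its terminal object. We write $\Scal$ and $\Scal_*$ for the categories of spaces and pointed spaces.

\subsection{Injective models}\label{sec:2.1}
Let $\G$ be any class of objects in $\Ho\C$. A map $A\to B$ is \emph{$\G$--monic} if $[B,G]\to[A,G]$ is onto for all $G\in\G$. An object $F$ is \emph{$\G$--injective} if $[B,F]\to[A,F]$ is onto for all $\G$--monic maps. We call $\G$ a \emph{class of injective models} if every object has a $\G$--monic map to a $\G$--injective object, and we assume this from now on. Any set $\G$ qualifies, its injectives being the retracts of products of its members. The notions of \cite{Bou} are obtained by taking a class of group objects and adjoining their loop objects.

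Let $\I$ be the class of fibrant $\G$--injective objects. A fibration is \emph{$\G$--injective} if it has the right lifting property (RLP) for the $\G$--monic cofibrations. The next lemma is \cite[Lemmas 3.6--3.10]{Bou}, and we recall why it needs no group structures.

\begin{lem}\label{lem:2.2}
\begin{enumerate}
\item[\rm(i)] A cofibration $A\to B$ is $\G$--monic if and only if each map $A\to F$ with $F\in\I$ extends over $B$. If $A$ is cofibrant, it suffices to test one fibrant representative of each member of $\G$.
\item[\rm(ii)] A fibration with the RLP for the $\G$--monic cofibrations of cofibrant objects is $\G$--injective.
\item[\rm(iii)] The $\G$--monic cofibrations and $\G$--injective fibrations form a weak factorization system. Each $\G$--injective fibration to $B$ is a retract over $B$ of a composite $E\to B\times F\to B$ of a trivial fibration and a projection, with $F\in\I$.
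\end{enumerate}
\end{lem}

\begin{proof}
By left properness, a lifting problem for a cofibration against a fibration is solvable if it becomes solvable after a cofibrant approximation of the cofibration \cite[Lemma 3.5]{Bou}. This gives (ii) and, by homotopy extension, the ``only if'' part and the last sentence of (i). Left properness also lets us represent each class in $[A,G]$ by a map from $A$ to some fibrant object equivalent to $G$. This gives the rest of (i), and a $\G$--monic map $A\to F$ with $F\in\I$. To factor $A\to B$, factor $A\to B\times F$ into a cofibration and a trivial fibration. The retract argument completes (iii).
\end{proof}

\subsection{Maps of cosimplicial objects}\label{sec:2.3}
We give $\cC$ its external simplicial structure \cite[\S2]{Bou}, with tensor $X\otimes K$, mapping space $\map(X,Y)$, and cotensor $\hom^c(K,X)^n=\prod_{K_n}X^n$. Homotopies in $\cC$ always refer to this structure. Objects $F\in\C$ are regarded as constant in $\cC$, so that $\map(X,F)=\Hom_\C(X^\bullet,F)$. A map $f\colon X\to Y$ in $\cC$ is called:
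\begin{enumerate}
\item[(i)] a \emph{$\G$--cofibration} if it is a Reedy cofibration and $\map(f,F)$ is a fibration for all $F\in\I$;
\item[(ii)] \emph{anodyne} if it is a Reedy cofibration and $\map(f,F)$ is a trivial fibration for all $F\in\I$;
\item[(iii)] a \emph{$\G$--fibration} if its relative matching maps $X^n\to Y^n\times_{M^nY}M^nX$ are $\G$--injective fibrations.
\end{enumerate}
By Lemma \ref{lem:2.2}, a Reedy cofibration is anodyne exactly when its relative latching maps $X^n\amalg_{L^nX}L^nY\to Y^n$ are $\G$--monic. It is a $\G$--cofibration exactly when its \emph{horn maps} are $\G$--monic; these are the analogous cofibrations formed with the horns of $\Delta^n$, $n\geq1$, in place of $\partial\Delta^n$. Reedy's inductive construction shows that the anodyne maps and $\G$--fibrations form a weak factorization system, and that $\G$--fibrations are termwise $\G$--injective fibrations. We shall use the fact that this construction can be started in any degree $n$, from a factorization given in degrees $<n$.

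We call $K\in\cC$ a \emph{Kan object} if $\emptyset\to K$ is a $\G$--cofibration. A map is called:
\begin{enumerate}
\item[(iv)] an \emph{acyclic fibration} if it is a $\G$--fibration with the RLP for the $\G$--cofibrations of Kan objects;
\item[(v)] a \emph{strong cofibration} if it has the left lifting property for the acyclic fibrations.
\end{enumerate}
The Reedy trivial fibrations are acyclic, as are the maps $\hom^c(\Delta^n,F)\to\hom^c(\Lambda^n_k,F)$ for $F\in\I$. Hence strong cofibrations are $\G$--cofibrations, and the two notions agree for maps with Kan source.

\begin{lem}\label{lem:2.4}
Let $i\colon A\to B$ be a $\G$--cofibration and $j\colon J\to K$ an inclusion of finite spaces. Then
$$i\,\square\, j\colon (A\otimes K)\amalg_{A\otimes J}(B\otimes J)\longrightarrow B\otimes K$$
is a $\G$--cofibration. It is anodyne if $i$ is anodyne or $j$ is a weak equivalence. It is a map of Kan objects if $i$ is, and it is strong if $i$ is.
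\end{lem}

\begin{proof}
It is a Reedy cofibration by \cite[\S2]{Bou}, and $\map(-,F)$ carries it to
$$\map(B,F)^K\longrightarrow\map(A,F)^K\times_{\map(A,F)^J}\map(B,F)^J.$$
This gives all claims but the last, which follows from the others by adjunction.
\end{proof}

Adjointly, for a $\G$--fibration $X\to Y$, the map
\begin{equation}\tag{$*$}
\map(B,X)\longrightarrow\map(A,X)\times_{\map(A,Y)}\map(B,Y)
\end{equation}
is a fibration, and is trivial if $i$ is anodyne.

\begin{lem}\label{lem:2.5}
Let $X'\to X\to Y$ be maps in $\cC$, the first a termwise weak equivalence. Suppose the composite has a factorization $X'\to Z'\to Y$ into an anodyne map and a $\G$--fibration (resp.\ a strong cofibration and an acyclic fibration). Then it maps to a factorization $X\to Z\to Y$ of the same kind. Moreover, there are Reedy trivial fibrations $Z'\leftarrow P\to Z$ over $Y$ such that $Z'\to Z$ is a section of the first followed by the second.
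\end{lem}

\begin{proof}
Obtain $Z$ by factoring $X\amalg_{X'}Z'\to Y$ into a Reedy trivial cofibration and a Reedy fibration. By left properness, $Z'\to Z$ is a termwise weak equivalence of Reedy fibrations over $Y$, and Brown's factorization gives $P$. Maps from Reedy cofibrant objects lift from $Z$ to $P$, so $Z\to Y$ inherits from $P\to Y$ the RLP for maps with Reedy cofibrant source. This suffices: by Lemma \ref{lem:2.2}(ii) and adjunction, a Reedy fibration is a $\G$--fibration if it has the RLP for the anodyne maps with Reedy cofibrant source.
\end{proof}

\subsection{Resolution equivalences}\label{sec:2.6}
A \emph{$\G$--resolution} of $X\in\cC$ is an anodyne map $X\to\bar X$ with $\bar X$ $\G$--fibrant. By $(*)$, a map $f\colon X\to Y$ extends to a map $\bar f\colon\bar X\to\bar Y$ whose homotopy class depends only on that of $f$. We call $f$ a \emph{resolution equivalence} if $\map(K,\bar f)$ is a weak equivalence for every Kan object $K$. This does not depend on the choices. The class $W$ of resolution equivalences has the two-out-of-three property, is closed under retracts, and contains the anodyne maps and the homotopy equivalences.

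\begin{lem}\label{lem:2.7}
\begin{enumerate}
\item[\rm(i)] A $\G$--fibration of $\G$--fibrant objects is in $W$ if and only if it is acyclic.
\item[\rm(ii)] Termwise weak equivalences are in $W$.
\item[\rm(iii)] A map $f$ of Kan objects is in $W$ if and only if $\map(f,F)$ is a weak equivalence for all $F\in\I$. It suffices to test one fibrant representative of each member of $\G$.
\item[\rm(iv)] A $\G$--fibration of Kan objects which is in $W$ is acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
If the fibration in (i) is in $W$, then $(*)$ is a trivial fibration whenever $A$ and $B$ are Kan, so it is onto on vertices. For the converse, lift against $K\otimes\partial\Delta^n\to K\otimes\Delta^n$. Part (ii) follows from (i) and Lemma \ref{lem:2.5} with $Y=*$.

Now let $f\colon X\to Y$ be a map of Kan objects. If $f\in W$, then taking $K=\bar Y$ and $K=\bar X$ shows that $\bar f$ is a homotopy equivalence, so each $\map(f,F)$ is a weak equivalence. Conversely, factor $f=qm$ through the mapping cylinder $M=(X\otimes\Delta^1)\amalg_XY$. By Lemma \ref{lem:2.4}, $m$ is a $\G$--cofibration and $q$ has an anodyne section. If $\map(f,F)$ is a weak equivalence for the chosen representatives $F$, then $m$ is anodyne by Lemma \ref{lem:2.2}(i), and $f\in W$. This proves (iii).

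In (iv), lifting $m$ against $f$ gives a section $s$ of $f$ and a homotopy over $Y$ from $1_X$ to $sf$. Consider a lifting problem $a\colon A\to X$, $b\colon B\to Y$ for a $\G$--cofibration $A\to B$. The homotopy and the map $sb$ define a map $(A\otimes\Delta^1)\amalg_AB\to X$ over $Y$. By Lemma \ref{lem:2.4}, this extends over $Y$ to $B\otimes\Delta^1$, and the other end solves the problem.
\end{proof}

\begin{lem}\label{lem:2.8}
If a map $X^{\bullet\bullet}\to Y^{\bullet\bullet}$ of bicosimplicial objects is in $W$ on every row, or on every column, then its diagonal is in $W$.
\end{lem}

\begin{proof}
By symmetry, we treat the rows $X^{n\bullet}$. Apply Reedy's construction to the anodyne maps and $\G$--fibrations of $\cC$ to factor $X\to X'\to *$. This gives a $\G$--resolution of each row. We claim that it also gives a $\G$--resolution of $\diag X$.

The relative latching maps of $X\to X'$ for the Reedy category $\boldsymbol\Delta\times\boldsymbol\Delta$ are $\G$--monic cofibrations. The cosimplicial object $[n]\mapsto\Delta^n\boxtimes\Delta^n$ in bisimplicial sets has injective latching maps, since a pair of maps to $[n]$ has a unique joint image. Hence each relative latching map of $\diag X\to\diag X'$ is a composite of pushouts of those of $X\to X'$, and $\diag X\to\diag X'$ is anodyne. Next, $\diag X'=\int_{[n]}\hom^c(\Delta^n,X'^{\,n\bullet})$, so that
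$$\map(A,\diag X')\;\cong\;\Tot\bigl([n]\mapsto\map(A,X'^{\,n\bullet})\bigr).$$
By $(*)$, an anodyne map $A\to B$ induces a Reedy trivial fibration of the cosimplicial spaces on the right. Thus $\diag X'$ is $\G$--fibrant, which proves the claim.

Extend the given map to $X'\to Y'$. For a Kan object $A$, it induces a termwise weak equivalence of the cosimplicial spaces above. These are Reedy fibrant by $(*)$, so we obtain a weak equivalence on $\Tot$.
\end{proof}

\subsection{The cobar construction}\label{sec:2.9}
For maps $Y\to Z\leftarrow E$ in a category with finite limits, let $\B(Y,Z,E)$ be the geometric cobar construction, with terms $Y\times Z^{\times m}\times E$ and with augmentation from $Y\times_ZE$. For maps in $\cC$, it is a bicosimplicial object.

\begin{lem}\label{lem:2.10}
If $E\to Z$ is a $\G$--fibration, then $Y\times_ZE\to\diag\B(Y,Z,E)$ is in $W$ for every map $Y\to Z$ in $\cC$.
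\end{lem}

\begin{proof}
By Lemma \ref{lem:2.8}, it suffices to show that $Y\times_ZE\to\B(Y,Z,E)$ is in $W$ when $Y,Z,E\in\C$ and $E\to Z$ is a $\G$--injective fibration. A trivial fibration in the variable $E$ induces termwise trivial fibrations on both sides. Hence, by Lemmas \ref{lem:2.2}(iii) and \ref{lem:2.7}(ii), we may assume that $E=Z\times F$. The map is then the product of $F$ with the homotopy equivalence $Y\to Y\times_Z\hom^c(\Delta^1,Z)=\B(Y,Z,Z)$.
\end{proof}

\section{The existence criterion}

\begin{defn}\label{defn:3.1}
A \emph{$\G$--resolution model structure} is a simplicial model structure on $\cC$, for the external simplicial structure, whose fibrations are the $\G$--fibrations and whose cofibrant objects are the Kan objects.
\end{defn}

\begin{thm}\label{thm:3.2}
Let $\C$ be a left proper bicomplete model category, and let $\G$ be any class of injective models. A $\G$--resolution model structure exists if and only if the following conditions hold:
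\begin{enumerate}
\item[\rm(P)] for each $A\in\C$ and each acyclic fibration $p$ of $\G$--fibrant objects, the map $A\times p$ is a resolution equivalence;
\item[\rm(S)] for each map $X\to Y$ in $\cC$, among the factorizations $X\to Z\to Y$ whose first map is a strong cofibration, there is a set such that every such factorization maps to one of its members.
\end{enumerate}
The structure is then unique. Its weak equivalences are the resolution equivalences, and its cofibrations are the strong cofibrations.
\end{thm}

This will be proved in \ref{sec:3.7}. The main task is to compare acyclic fibrations with resolution equivalences over a base which is not $\G$--fibrant.

\begin{lem}\label{lem:3.3}
Assume {\rm(P)}. If $p\colon E\to Z$ is an acyclic fibration of $\G$--fibrant objects, then every pullback $Y\times_ZE\to Y$ is in $W$.
\end{lem}

\begin{proof}
Each $Z^{\times m}\times p$ is an acyclic fibration of $\G$--fibrant objects. By (P) for the objects $Y^n$ and Lemma \ref{lem:2.8}, the maps $Y\times Z^{\times m}\times p$ are in $W$. Hence so is $\diag\B(Y,Z,E)\to\diag\B(Y,Z,Z)$, and Lemma \ref{lem:2.10} applies.
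\end{proof}

A \emph{Kan approximation} of $Y\in\cC$ is an acyclic fibration $K\to Y$ which lies in $W$ and has a Kan source.

\begin{prop}\label{prop:3.4}
Assume {\rm(P)}. If every $\G$--fibrant object has a Kan approximation, then so does every object $Y\in\cC$.
\end{prop}

\begin{proof}
For $n\geq0$, we construct maps
$$Y_n\xrightarrow{\ a_n\ }Z_n\xleftarrow{\ p_n\ }K_n$$
such that $Y_n$ is Reedy cofibrant, $a_n$ is a $\G$--resolution, and $p_n$ is a Kan approximation which is an isomorphism in degrees $<n$. To begin, take a Reedy trivial fibration $Y_0\to Y$ with $Y_0$ Reedy cofibrant, and choose $a_0$ and $p_0$ arbitrarily.

Suppose stage $n$ is given. The object $Y_n\times_{Z_n}K_n$ agrees with $Y_n$ in degrees $<n$. Choose a Reedy trivial fibration to it from a Reedy cofibrant object $Y_{n+1}$, without changing these degrees. Then $Y_{n+1}\to Y_n$ is an acyclic fibration, and it is in $W$ by Lemmas \ref{lem:3.3} and \ref{lem:2.7}(ii). The map $Y_{n+1}\to K_n$ agrees with $a_n$ in degrees $<n$. It therefore factors into an anodyne map $a_{n+1}\colon Y_{n+1}\to Z_{n+1}$ and a $\G$--fibration $r_n\colon Z_{n+1}\to K_n$ which is an isomorphism in degrees $<n$. By two-out-of-three, $r_n\in W$. Since $K_n$ is $\G$--fibrant, $r_n$ is acyclic, and since $K_n$ is Kan, $r_n$ has a section $s$.

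Now factor $s$ as
$$K_n\xrightarrow{\ u\ }K_{n+1}\xrightarrow{\ p_{n+1}\ }Z_{n+1}.$$
Here we take $p_{n+1}$ to be the identity in degrees $\leq n$, and in degrees $>n$ we use Reedy's construction with $\G$--monic cofibrations and $\G$--injective fibrations. Then $p_{n+1}$ is a $\G$--fibration. The object $K_{n+1}$ is Reedy cofibrant: in degrees $\leq n$ because $Z_{n+1}$ is, and in higher degrees because $K_n$ is. The relative latching maps of $u$ are isomorphisms in degrees $<n$, the split monomorphism $s^n$ in degree $n$, and $\G$--monic cofibrations in degrees $>n$. Hence $\map(u,F)$ is a trivial fibration for all $F\in\I$. It follows that $K_{n+1}$ is Kan, and that $u\in W$ by Lemma \ref{lem:2.7}(iii). Thus $p_{n+1}$ is in $W$ and is acyclic by Lemma \ref{lem:2.7}(i). This completes stage $n+1$.

Let $a_\infty\colon Y_\infty\to Z_\infty$ be the limit of the $a_n$, using the maps $p_nr_n\colon Z_{n+1}\to Z_n$. In degrees $<n$, the map $a_\infty$ agrees with $a_n$, and $Z_\infty$ agrees with $K_n$. Hence $Y_\infty$ is Reedy cofibrant, $a_\infty$ is anodyne, and $Z_\infty$ is Kan. So $Y_\infty$ is Kan, since $\map(Y_\infty,F)$ is a retract of $\map(Z_\infty,F)$. The maps $Y_\infty\to Y_0$ and $Z_\infty\to Z_0$ are limits of towers of acyclic fibrations, so they are acyclic. The second is in $W$ by Lemma \ref{lem:2.7}(i), and hence so is the first. Thus $Y_\infty\to Y$ is a Kan approximation.
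\end{proof}

\begin{prop}\label{prop:3.5}
If every object has a Kan approximation, then a $\G$--fibration $p\colon X\to Y$ is acyclic if and only if it is in $W$.
\end{prop}

\begin{proof}
Choose Kan approximations $q\colon X'\to X$ and $q'\colon Y'\to Y$, and a map $g\colon X'\to Y'$ over $Y$. If $p$ is acyclic, there is also a map $Y'\to X'$ over $Y$. Lifting against $K\otimes\partial\Delta^1\to K\otimes\Delta^1$ for $K=X',Y'$ shows that it is homotopy inverse to $g$. Hence $p\in W$.

Suppose instead that $p\in W$. Factor $g$ into an anodyne map $X'\to X''$ and a $\G$--fibration $X''\to Y'$. The latter is acyclic by Lemma \ref{lem:2.7}(iv), so $X''\to Y$ is acyclic. Also $q$ extends to a map $X''\to X$ over $Y$. Given a lifting problem for $p$ and a $\G$--cofibration $A\to B$ of Kan objects, lift $A\to X$ to $X'$, solve the resulting problem in $X''$, and map the solution to $X$.
\end{proof}

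We next use a theorem of Nguyen--Raptis--Schrade \cite[Proposition 2.3.2]{NRS} in dual form: a locally small cocomplete $\infty$--category with a weakly terminal set of objects has a terminal object.

\begin{prop}\label{prop:3.6}
Condition {\rm(S)} holds if and only if every map $f\colon X\to Y$ factors into a strong cofibration and an acyclic fibration.
\end{prop}

\begin{proof}
Such a factorization receives a map from every factorization considered in (S). Conversely, assume (S). Let $\F$ be the simplicial category of those factorizations, with $\map_f(Z,Z')$ the space of maps under $X$ and over $Y$. Let $\F^\circ$ be the full subcategory on which $Z\to Y$ is a $\G$--fibration. Each object of $\F$ has an anodyne map to one of $\F^\circ$. For $Z'\in\F^\circ$, the functor $\map_f(-,Z')$ takes values in Kan complexes, carries $\G$--cofibrations to fibrations, and carries anodyne maps to trivial fibrations, all by $(*)$.

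By Lemma \ref{lem:2.4}, $\F$ is closed under coproducts and double mapping cylinders, both formed under $X$. The functors $\map_f(-,Z')$ carry these to products and homotopy pullbacks. Hence the coherent nerve of $\F^\circ$ has coproducts and pushouts, and is cocomplete by \cite[4.4.2.6]{Lur}. It has a weakly terminal set by (S), and therefore a terminal object $Z$.

Consider a lifting problem for $Z\to Y$ and a $\G$--cofibration $A\to B$ of Kan objects. Choose an anodyne map in $\F$ from $Z\amalg_AB$ to some $Z_1\in\F^\circ$. Then $\map_f(Z_1,Z)\to\map_f(Z,Z)$ is a fibration of contractible spaces. So $1_Z$ extends over $Z_1$, which solves the problem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3.2}}\label{sec:3.7}
Assume (P) and (S). By Proposition \ref{prop:3.6}, the strong cofibrations and acyclic fibrations form a weak factorization system. By Lemma \ref{lem:2.7}(i), it gives Kan approximations of the $\G$--fibrant objects. By Propositions \ref{prop:3.4} and \ref{prop:3.5}, the acyclic fibrations are then the $\G$--fibrations in $W$. Anodyne maps are strong cofibrations in $W$, and the converse follows by the retract argument. We thus have a model structure whose cofibrant objects are the Kan objects. It is simplicial by Lemma \ref{lem:2.4}.

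Now suppose a $\G$--resolution model structure is given. Its trivial cofibrations are the anodyne maps. In a simplicial model category, weak equivalences of fibrant objects are detected by mapping spaces from cofibrant objects, so the weak equivalences are the maps in $W$. By Lemma \ref{lem:2.7}(i), acyclic and trivial fibrations agree between fibrant objects. This gives (P), since $A\times p$ is a pullback of $p$, and it gives Kan approximations of the fibrant objects. By Propositions \ref{prop:3.4} and \ref{prop:3.5}, acyclic and trivial fibrations now agree in general. Hence the cofibrations are the strong ones, and (S) holds. \qed

\subsection{The case of group objects}\label{sec:3.8}
Suppose $\G$ consists of group objects and is closed under loops. Every Reedy cofibrant object is then Kan by \cite[\S3]{Bou}. So Reedy cofibrant approximations are Kan approximations, and (P) follows from Proposition \ref{prop:3.5}. A map $X\to Y$ with $X$ Reedy cofibrant lifts to such an approximation $Y'$ of $Y$. Factor the projection from its mapping cylinder to $Y'$ into an anodyne map and a $\G$--fibration. The latter is acyclic by Lemma \ref{lem:2.7}(iv), and (S) follows by Lemma \ref{lem:2.5}. Thus Theorem \ref{thm:3.2} recovers Bousfield's model structure for bicomplete $\C$.

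\section{Solution sets in combinatorial model categories}

In this section, $\C$ is also combinatorial. It then has accessible functorial factorizations \cite[\S7]{Dug}.

\subsection{Accessible and algebraically compact classes}\label{sec:4.1}
We call $\G$ \emph{accessible} if there is an accessible functor $\Gamma\colon\C\to\C$ with $\G$--injective values and a natural $\G$--monic map $A\to\Gamma A$.

For a directed poset $\Lambda$ and an object $A$, consider the diagonal map to the reduced power
$$\delta\colon A\longrightarrow A^\sharp=\colim_{\alpha\in\Lambda}\prod_{\beta\geq\alpha}A.$$
We call $A$ \emph{algebraically $\kappa$--compact} if $\delta$ has a left inverse for every $\kappa$--directed $\Lambda$. We call $\G$ \emph{algebraically compact} if, for some regular cardinal $\kappa$, each member has a fibrant representative with this property.

A degreewise finite space is algebraically $\aleph_0$--compact, as one sees by taking limits along an ultrafilter containing the tails of $\Lambda$. Similarly, let $\kappa$ be strongly compact, so that each $\kappa$--complete filter extends to a $\kappa$--complete ultrafilter. Suppose $\C$ is locally $\kappa$--presentable, and $\Hom(P,A)$ has fewer than $\kappa$ elements for each $P$ in a strong generating set of $\kappa$--presentable objects. Then the diagonal from $A$ to any $\kappa$--complete ultrapower is bijective on $\Hom(P,-)$, hence invertible. So $A$ is algebraically $\kappa$--compact.

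\begin{thm}\label{thm:4.2}
Let $\C$ be a left proper combinatorial model category. If $\G$ is accessible or algebraically compact, then {\rm(S)} holds. Hence the $\G$--resolution model structure exists if and only if {\rm(P)} holds.
\end{thm}

\begin{cor}\label{cor:4.3}
If there is a proper class of strongly compact cardinals, then these conclusions hold for every set $\G$.
\end{cor}

The theorem will be proved in \ref{sec:4.5} and \ref{sec:4.7}. Let $\D$ be the category of arrows in $\cC$. We use the following facts from \cite[2.72, 2.76, 2.47, 1.66]{AR}. Inserters and equifiers of accessible functors are accessible, with accessible forgetful functors. A complete or cocomplete accessible category is locally presentable. A functor between locally presentable categories has a left adjoint exactly when it is accessible and preserves limits, and it has a right adjoint when it preserves colimits.

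\begin{lem}\label{lem:4.4}
Let $\{\Phi_j\}$ be a set of colimit-preserving functors from $\D$ to the arrows of $\C$. For each $j$, let $\mathcal L_j$ be the left class of a weak factorization system on $\C$ with an accessible functorial factorization. Then the objects $d$ with $\Phi_j(d)\in\mathcal L_j$ for all $j$ are exactly the values of a colimit-preserving functor $U\colon\D'\to\D$ with $\D'$ locally presentable.
\end{lem}

\begin{proof}
Write $\Phi_j(d)=\rho_j\lambda_j$ for the factorization. This map is in $\mathcal L_j$ exactly when there is an $s_j$ with $s_j\Phi_j(d)=\lambda_j$ and $\rho_js_j=1$. Let $\D'$ be the category of objects $d$ equipped with such maps $s_j$. It is obtained by an inserter and an equifier, so it is accessible. The forgetful functor creates colimits because the $\Phi_j$ preserve them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:4.2} for accessible classes}\label{sec:4.5}
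We may assume $\Gamma A\in\I$. Taking $F=\Gamma A$ in the proof of Lemma \ref{lem:2.2} gives an accessible functorial factorization. By \ref{sec:2.3}, Lemma \ref{lem:4.4} therefore applies to the anodyne maps and to the $\G$--cofibrations of Kan objects. Each of the two functors $U$ has an accessible right adjoint $U'$. Let $T\colon\D\to\D$ be the coproduct of the two functors $UU'$. Then $T$ is accessible, and each $Tg$ is a strong cofibration with a natural square $Tg\to g$. Every square to $g$ from a map in either class factors through $Tg$. Thus $g$ is an acyclic fibration if the square $Tg\to g$ has a diagonal filler.

Fix $f\colon X\to Y$. By an \emph{algebra} we mean a map $g\colon Z\to Y$ with such a filler. The algebras form an accessible category, again by an inserter and an equifier, and the forgetful functor to $\cC/Y$ creates limits. Hence there is a free algebra $g\colon Z\to Y$ on $f$.

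To see that $X\to Z$ is a strong cofibration, it suffices by pullback to find a section under $X$ for each acyclic fibration $p\colon E\to Z$ under $X$. The square $T(gp)\to gp$ maps the source of $T(gp)$ to $E$. The square $T(gp)\to Tg$, followed by the filler for $g$, maps its target to $Z$. These form a lifting problem for $T(gp)$ against $p$. A solution makes $gp$ an algebra and $p$ a map of algebras. Freeness now gives an algebra map $s\colon Z\to E$ under $X$, and shows that $ps=1$. \qed

\medskip
Now suppose $\G$ consists of fibrant algebraically $\kappa$--compact objects. We use the following observation.
\begin{enumerate}
\item[$(\sharp)$] Let $i\colon A\to B$ be a directed colimit of maps $i_\alpha\colon A_\alpha\to B_\alpha$, and let $g\colon E\to Y$ have the RLP for each $i_\alpha$. For each square $(a,b)\colon i\to g$, there is a map $h\colon B\to E^\sharp$ with $hi=\delta a$ and $g^\sharp h=\delta b$.
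\end{enumerate}
Indeed, chosen lifts $B_\beta\to E$ give maps $B_\alpha\to\prod_{\beta\geq\alpha}E$, and $h$ is their colimit.

Let $\N_1$ be the class of anodyne maps of Reedy cofibrant objects, and let $\N_2$ be the class of $\G$--cofibrations of Kan objects.

\begin{lem}\label{lem:4.6}
For $k=1,2$ and each sufficiently large regular $\lambda$, there is a set $\J_k\subset\N_k$ such that every member of $\N_k$ is a $\lambda$--directed colimit of members of $\J_k$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:4.4} to the Reedy cofibrations of Reedy cofibrant objects, and let $\lambda\geq\kappa$ be such that $\D'$ is locally $\lambda$--presentable. By \cite[2.30 and 2.34]{AR}, the $\lambda$--pure maps in $\D'$ are the $\lambda$--directed colimits of split monomorphisms, and each object is a $\lambda$--directed colimit of $\lambda$--pure subobjects taken from a fixed set. It remains to show that $Ud'\in\N_k$ whenever $d'\to d$ is $\lambda$--pure and $Ud\in\N_k$.

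Membership in $\N_k$ says that certain latching or horn maps $A(d)\to B(d)$ are $\G$--monic. These are cofibrations of cofibrant objects, and $A$ and $B$ preserve colimits. So $A(d')\to A(d)$ is a $\lambda$--directed colimit of split monomorphisms. By $(\sharp)$ and algebraic compactness, each map $A(d')\to G$ with $G\in\G$ extends over $A(d)$. It then extends over $B(d)$, and hence over $B(d')$. Lemma \ref{lem:2.2}(i) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:4.2} for algebraically compact classes}\label{sec:4.7}
Choose $\J_2$ first. Then choose $\J_1$ for a $\lambda$ so large that the sources of the maps in $\J_2$ are $\lambda$--presentable. By Lemma \ref{lem:2.5}, it suffices to factor a map $X\to Y$ with $X$ Reedy cofibrant. Apply the small object argument for $\J_1\cup\J_2$ to obtain $X\to Z\to Y$. Then factor $Z\to Y$ into a map $j\colon Z\to Z'$ in $\N_1$ and a $\G$--fibration $p\colon Z'\to Y$. The map $X\to Z'$ is a strong cofibration, and we show that $p$ is acyclic.

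First, $p$ has the RLP for each $A\to B$ in $\J_2$. Write $j$ as a $\lambda$--directed colimit of maps $C_\alpha\to C'_\alpha$ in $\J_1$. The top map $a\colon A\to Z'$ of a lifting problem factors through one of the maps $c\colon C'_\alpha\to Z'$. The map $C_\alpha\to Z$ extends to a map $c'\colon C'_\alpha\to Z$ over $Y$, and $jc'$ is homotopic to $c$ over $Y$ by $(*)$. Thus $a$ is homotopic over $Y$ to a map through $Z$, for which the problem is solvable. Lifting against the anodyne map $(A\otimes\Delta^1)\amalg_AB\to B\otimes\Delta^1$ solves the original problem.

Now let $i\colon A\to B$ be any map in $\N_2$, and apply the same construction to factor it as $A\to K\xrightarrow{g}B$. Then $K$ is Kan, $g$ has the RLP for $\J_2$, and $p$ has the RLP for $A\to K$. Write $g=qm$ using the mapping cylinder $M$. Since $m\in\N_2$, observation $(\sharp)$ gives $h\colon M\to K^\sharp$ with $hm=\delta$ and $g^\sharp h=\delta q$. For $G\in\G$, choose a left inverse $r$ of $G\to G^\sharp$ and define
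$$\rho\colon\map(K,G)\longrightarrow\map(M,G),\qquad \rho(\phi)=r\,\phi^\sharp h.$$
Then $m^*\rho=1$ and $\rho g^*=q^*$. Since $q^*$ is a weak equivalence, so are $\rho$ and $g^*$. Hence $g$ is acyclic by Lemma \ref{lem:2.7}(iii) and (iv), and $i$ is a retract of $A\to K$. Thus $p$ has the RLP for $i$. \qed

\section{Flat classes give resolution model categories}

We now verify (P) for many classes, using a variant of the flatness condition of \cite[\S10]{Bou}.

\begin{defn}\label{defn:5.1}
The class $\G$ is \emph{flat} if $-\times F$ preserves resolution equivalences for each $F\in\I$.
\end{defn}

\begin{thm}\label{thm:5.2}
A flat class satisfies {\rm(P)}. When the $\G$--resolution model structure exists, it is right proper if and only if $\G$ is flat.
\end{thm}

\begin{proof}
Let $\G$ be flat. By Lemma \ref{lem:2.8}, products with $\G$--fibrant objects preserve $W$. In (P), we may therefore replace $A$ by its $\G$--resolution $\bar A$. Then $\bar A\times p$ is an acyclic fibration of $\G$--fibrant objects, so it is in $W$.

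By \cite[Lemma 9.4]{Tel}, a model category is right proper if each weak equivalence $Y\to Z$ pulls back to a weak equivalence along each fibration $E\to Z$ of fibrant objects. In our case, flatness shows that $Y\times Z^{\times m}\times E\to Z\times Z^{\times m}\times E$ is in $W$. Hence so is $Y\times_ZE\to E$, by Lemmas \ref{lem:2.8} and \ref{lem:2.10}. Conversely, right properness implies flatness because projections with fiber $F\in\I$ are $\G$--fibrations.
\end{proof}

\begin{lem}\label{lem:5.3}
Suppose that $-\times F$ preserves finite connected colimits and $\G$--monic cofibrations in $\C$, for each $F\in\I$. Then $\G$ is flat.
\end{lem}

\begin{proof}
The relative latching object $X^n\amalg_{L^nX}L^nY$ is a colimit over the connected poset of pairs $(\sigma,\epsilon)\neq([n],1)$ with $\emptyset\neq\sigma\subset[n]$ and $\epsilon\in\{0,1\}$. Hence $-\times F$ preserves anodyne maps and $\G$--resolutions. It remains to note that $\map(K,-)$ preserves products.
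\end{proof}

\subsection{Classes of spaces}\label{sec:5.4}
For a class $\G$ of injective models in $\Ho\Scal$, let $\G_*$ consist of its members with all choices of base point. By Lemma \ref{lem:2.2}(i), a pointed cofibration is $\G_*$--monic exactly when it is $\G$--monic. Hence $\G_*$ is a class of injective models in $\Ho\Scal_*$, and it is accessible or algebraically compact if $\G$ is. By Lemma \ref{lem:5.3}, both classes are flat provided that $i\times C$ is $\G$--monic for every $\G$--monic map $i$ and every space $C$.

\begin{thm}\label{thm:5.5}
The resolution model structures for $\G$ on $\cS$ and for $\G_*$ on $\cS_*$ exist, and are right proper, in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\G=\{\Gamma X\mid X\in\Scal\}$ for an accessible simplicial triple $\Gamma$ on $\Scal$ which preserves weak equivalences;
\item[\rm(ii)] $\G$ is the class of $f$--local spaces for a map $f$;
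\item[\rm(iii)] $\G$ consists of the mapping spaces $G^C$, where $C$ is arbitrary and $G$ ranges over a set of Kan complexes which are all degreewise finite, or are all smaller than some strongly compact cardinal.
\end{enumerate}
\end{thm}

\begin{proof}
In (i), each map $A\to\Gamma X$ in $\Ho\Scal$ factors through the unit $\eta_A$. Hence $\G$ is an accessible class of injective models, and $i\colon A\to B$ is $\G$--monic exactly when $\eta_A$ extends over $B$ in $\Ho\Scal$. Given such an extension, the simplicial structure of $\Gamma$ provides an extension
$$B\times C\longrightarrow\Gamma A\times C\longrightarrow\Gamma(A\times C)$$
of $\eta_{A\times C}$. So $i\times C$ is $\G$--monic.

In (ii) and (iii), the same conclusion follows by adjunction, since $\G$ is closed under $(-)^C$. In (ii), the small object construction of $f$--localization shows that $\G$ is accessible. In (iii), the evaluation maps $A\to\prod_GG^{(G^A)}$ provide enough injectives. Each $G$ is algebraically $\kappa$--compact for a fixed $\kappa$ by \ref{sec:4.1}, and the natural map $(G^C)^\sharp\to(G^\sharp)^C$ shows the same for $G^C$. Theorems \ref{thm:4.2} and \ref{thm:5.2} now apply in all three cases.
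\end{proof}

Case (ii) includes the class of all spaces, the $n$--types, and the $E_*$--local spaces for any spectrum $E$.

\subsection{An algebraic example}\label{sec:5.6}
Let $\C$ be the category of commutative rings, with the isomorphisms as weak equivalences. Its only group object is the zero ring. Let $\G$ consist of the rings $R$ such that each faithfully flat \'etale map $R\to R'$ has a retraction. Such maps are obtained by base change from maps of finitely presented rings, so $\G$ is accessible by the small object argument. A map $A\times F\to R$ with $R\in\G$ is a product of maps $A\to R_1$ and $F\to R_2$ with $R_1,R_2\in\G$. Hence $-\times F$ preserves $\G$--monic maps. It also preserves connected colimits. We thus obtain a right proper $\G$--resolution model structure on cosimplicial commutative rings.

\section{The product condition can fail}

\begin{thm}\label{thm:6.1}
Condition {\rm(P)} fails in $\Scal_*$, so that there is no $\G$--resolution model structure, when:
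\begin{enumerate}
\item[\rm(i)] $\G$ consists of $K(A_5\times SL_5(\Q),1)$ and its iterated loop spaces;
\item[\rm(ii)] $\G$ consists of all spaces $K(\pi,1)$ and $K(V,3)$.
\end{enumerate}
In case {\rm(i)}, there is not even a model structure on $\cS_*$, simplicial for the external structure, whose fibrations are the $\G$--fibrations and for which $\Tot$ is a right Quillen functor. In case {\rm(ii)}, $\G$ is accessible and so satisfies {\rm(S)}.
\end{thm}

Let $L$ be the simplicial ray with vertices $0,1,2,\dots$ and edges $n\to n+1$. For $A\in\Scal_*$ and $F\in\I$, put
$$Y=A\times\hom^c(L,F).$$
Let $e$ be the idempotent of $Y$ induced by $L\to\{0\}\to L$. Since $\hom^c(L,F)\to F$ is an acyclic fibration, (P) implies that $e\in W$.

\begin{lem}\label{lem:6.2}
Let $t\geq1$, and let $\theta\colon[Y^0,F']\to\pi_tF'$ be natural in the $\G$--injective object $F'\in\Ho\Scal_*$. Suppose $\theta(gd^0)=\theta(gd^1)$ for all $g\in[Y^1,F']$. If $e\in W$, then $\theta(fe)=\theta(f)$ for all $f\in[Y^0,F']$.
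\end{lem}

\begin{proof}
The object $K=S^t\wedge(\sk_1\Delta^\bullet)_+$ is Kan, since it is Reedy cofibrant and $\map(K,F')$ is the $1$--coskeleton of a Kan complex for $F'\in\I$. The vertices of $\map(K,\bar Y)$ are the pointed maps $S^t\to\Tot_1\bar Y$. The image of $\pi_t\Tot_1\bar Y$ in $\pi_t\bar Y^0$ is the equalizer $\pi^0\pi_t\bar Y$ of the two cofaces \cite[X.6--7]{BK}. Homotopic maps agree on $\pi^0\pi_t$, so we have a natural surjection $\pi_0\map(K,\bar Y)\to\pi^0\pi_t\bar Y$. The map $\bar e$ acts on its source by an idempotent bijection, and therefore acts trivially on $\pi^0\pi_t\bar Y$.

The value $y$ of $\theta$ on $Y^0\to\bar Y^0$ lies in $\pi^0\pi_t\bar Y$ by hypothesis. Extending $f$ to $\bar f\colon\bar Y^0\to F'$, we obtain $\theta(fe)=\bar f_*\bar e_*y=\bar f_*y=\theta(f)$.
\end{proof}

It is enough to define $\theta$ on a full subcategory which has every $\G$--injective as a retract.

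\subsection{Proof of Theorem \ref{thm:6.1}(i)}\label{sec:6.3}
Put $D=A_5$ and $H=SL_5(\Q)$. The $\G$--injectives are the retracts of products of spaces $K(D^I\times H^J,1)$ with discrete spaces.

We first show that \emph{if a homomorphism $\tau$ from $D^I\times H^J$ to $D$ or $H$ is nontrivial on $H^J$, then its target is $H$, and it factors through an embedding of the ultrapower $H^J/u$ for a countably complete ultrafilter $u$.} For $J'\subset J$, Gaussian elimination shows that $H^{J'}=SL_5(\Q^{J'})$ is generated by the elementary matrices $e_{ik}(a)=[e_{ij}(1),e_{jk}(a)]$. It is thus normally generated by its diagonal copy of the simple group $H$. So $\tau(H^{J'})$ is trivial or contains a copy of $H$, and the target must be $H$. The group $H$ contains $A_6$, whose faithful five-dimensional representations are absolutely irreducible. Hence each copy of $H$ in $H$ has trivial centralizer. It follows that $\tau$ kills $D^I$ and exactly one of $H^{J'}$ and $H^{J\setminus J'}$. So $\tau$ factors through $H^J/u=SL_5(\Q^J/u)$ for an ultrafilter $u$. This group is simple, since $\Q^J/u$ is an ordered field, and so it embeds in $H$. A countably incomplete ultrapower of an infinite set is uncountable, so $u$ is countably complete.

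Take $A=S^1$ and $F=K(D,1)$, so that $\pi_1Y^n=\Z\times D^{L_n}$. Let $D^{(L_n)}$ be the subgroup of finitely supported elements of $D^{L_n}$. For a homomorphism $f$ from $\Z\times D^{L_0}$ to $D$ or $H$, put
$$\theta(f)=\begin{cases}f(30,1)&\text{if $f$ kills $D^{(L_0)}$,}\\1&\text{otherwise,}\end{cases}$$
and define $\theta$ coordinatewise for the targets $D^I\times H^J$. We check that $\tau\theta(f)=\theta(\tau f)$. If $\tau$ kills $H^J$, both sides are trivial because $D$ has exponent $30$. Otherwise, let $u$ be as above. There are at most $2^{2^{\aleph_0}}$ homomorphisms $\Z\times D^{L_0}\to H$, and a countably complete ultrafilter on a set of this size is principal by Ulam's theorem. Hence $u$--almost all coordinates of $f$ equal a single $f'$. Let $\sigma\colon H\to H$ be the restriction of $\tau$ to the diagonal. Since $\sigma$ is injective,
$$\tau\theta(f)=\sigma\theta(f')=\theta(\sigma f')=\theta(\tau f).$$

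The face maps $L_1\to L_0$ are onto with finite fibers, and a finite power of $D$ is normally generated by its diagonal. Hence $gd^i$ kills $D^{(L_0)}$ exactly when $g$ kills $D^{(L_1)}$, and $\theta(gd^0)=\theta(gd^1)$.

Embed $D$ in $SL_4(\Q)\subset H$, where it commutes with the diagonal matrix $h$ with entries $2,2,2,2,\frac1{16}$. Let $f(n,x)=h^n\lim_vx$ for a nonprincipal ultrafilter $v$ on $L_0$. Then $\theta(f)=h^{30}\neq1$, while $fe(n,x)=h^nx_0$ and $\theta(fe)=1$. So (P) fails by Lemma \ref{lem:6.2}.

In any simplicial model structure with the $\G$--fibrations, $\hom^c(L,F)\to F$ is a trivial fibration, so $\bar e$ is a weak equivalence. If $\Tot$ were right Quillen, $\bar e$ would induce an idempotent bijection of $\pi_1\Tot\bar Y$. This group is $\pi^0\pi_1\bar Y$, because the terms of $\bar Y$ are $1$--types. The last paragraph of the proof of Lemma \ref{lem:6.2} then gives the same contradiction. \qed

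\medskip
We have also seen that $x\mapsto x_0$ and $x\mapsto\lim_vx$ lie in different components of $\Hom(D^{L_\bullet},D)$, although they agree on the diagonal. Thus, for any class with $F=K(D,1)\in\I$, the functor $[-,F]$ fails to carry the resolution equivalence $\hom^c(L,F)\to F$ to a weak equivalence. This is why we could not retain the definition of weak equivalences in \cite{Bou}.

\subsection{Proof of Theorem \ref{thm:6.1}(ii)}\label{sec:6.4}
The class is accessible, with $\Gamma X=K(\pi_1(X/X_0),1)\times K(N_3X/\partial N_4X,3)$, where $N_*X$ denotes normalized chains. Let $\Phi$ be the free group on $a_1,b_1,a_2,b_2,\dots$, and take $A=S^2$ and $F=K(\Phi,1)$. Let $w\in\Phi^{L_0}$ have entries $w_n=[a_1,b_1]\cdots[a_n,b_n]$. The image of $w_n$ in $\Lambda^2H_1\Phi$ has rank $2n$, so $w_n$ is not a product of fewer than $n$ commutators. Hence $[w]\neq0$ in $H_1(\Phi^{L_0})$. On the other hand, $d^0w$ and $d^1w$ differ by a single commutator, and $e(w)=1$.

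For $f\colon Y^0\to K(\pi,1)\times K(V,3)$, let $\theta(f)\in V$ be the value of its second component on $[S^2]\times[w]\in H_3Y^0$. A class in $H^3(K(\pi,1)\times K(V,3);V')$ is the sum of a class from $K(\pi,1)$ and a homomorphism $V\to V'$. The first summand contributes nothing, since any map $S^2\times S^1\to K(\pi,1)$ factors through $S^1$ up to homotopy. Hence $\theta$ is natural, and $\theta(gd^0)=\theta(gd^1)$. Take $V=H_1(\Phi^{L_0})$, and let $f$ be the cross product of the fundamental class of $S^2$ with the identity of $V$. Then $\theta(f)=[w]\neq0=\theta(fe)$, and Lemma \ref{lem:6.2} applies. \qed

\section{The solution set condition depends on set theory}

\begin{thm}\label{thm:7.1}
There is a countable Kan complex $G$, a disjoint union of spaces $K(H_n,1)$, with the following property. For the flat class $\G=\{G^C\mid C\in\Scal\}$, the $\G_*$--resolution model structure on $\cS_*$ exists if there is a strongly compact cardinal, while {\rm(S)} fails if there is no measurable cardinal.
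\end{thm}

The first assertion is a case of Theorem \ref{thm:5.5}(iii). For the second, we construct arbitrarily large abelian groups which are countably generated under the operations between products of the $H_n$. A similar growth of free algebras underlies the examples of Bowler--Goncharov--Levy--Schr\"oder \cite{BGLS} on tensor products of monads. We begin with the operations alone.

\begin{lem}\label{lem:7.2}
For each infinite cardinal $\kappa$, there are an abelian group $V$ of size $\kappa$, a countable subgroup $V_\omega$, and homomorphisms $\alpha_{m,u}\colon V^I\to V$, for all $m\in\NN$ and all ultrafilters $u$ on sets $I$, such that:
\begin{enumerate}
\item[\rm(i)] $\alpha_{m,u}(x)$ depends only on $m$ and the ultrafilter $x_*u$ on $V$;
\item[\rm(ii)] $\alpha_{m,u}(x)=0$ if $u$--almost all $x_i$ are values of operations $\alpha$;
\item[\rm(iii)] if subgroups $W_n\supset V_\omega$ satisfy $\alpha_{m,u}(W_m^I)\subset W_n$ for all $m,n,u$, then each $W_n$ equals $V$.
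\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the $\mathbb F_2$--vector space with basis $\{e_\gamma\}_{\gamma<\kappa}$, and let $U_\gamma$ be spanned by the $e_\beta$ with $\beta<\gamma$. The direct sum $V=U^{(\NN)}$ is dense in the compact group $(U^{**})^\NN$. Put $V_\omega=U_\omega^{(\NN)}$ and $Q(U)=(U^{**})^\NN/(U^{**})^{(\NN)}$. For infinite $\gamma$, the subspace $Q(U_\gamma)\subset Q(U)$ has more than $|\gamma|$ elements. We may thus choose linearly independent elements $q_\gamma\in Q(U_\gamma)$ for $\omega\leq\gamma<\kappa$, and a linear map $\mu\colon Q(U)\to U$ with $\mu(q_\gamma)=e_\gamma$. Define
$$\alpha_{m,u}(x)=\iota_m\,\mu\bigl[\lim\nolimits_ux_i\bigr],$$
where $\iota_m\colon U\to V$ is the $m$th inclusion. Part (i) is clear. Part (ii) holds because the sequences with at most one nonzero term form a closed set. For (iii), suppose inductively that all $W_m$ contain $U_\gamma^{(\NN)}$. By density, $q_\gamma$ is represented by a limit of elements of this group. Hence $\iota_me_\gamma\in W_n$ for all $m$ and $n$.
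\end{proof}

\subsection{The groups $H_n$}\label{sec:7.3}
Let $k=\mathbb F_4=\mathbb F_2(\zeta)$ and $E=k(t)$. Put $\tilde R=k[t,(t^2+t+1)^{-1}]$, whose only $k$--rational points are $0$ and $1$. Choose irreducible polynomials $p_j\in k[t]$ of degree $j!$ for $j\geq2$, and divide them into disjoint infinite sets $P_n$ for $n\in\NN$. Define
$$R=\{f\in\tilde R\mid f(1)=f(0)^2\},\qquad M_n=\Bigl\{f\in\sum_{p\in P_n}p^{-1}\tilde R\Bigm|f(1)=f(0)^2\Bigr\}.$$
Then $R$ is a ring with fraction field $E$, and $M_n\supset R$ is an $R$--module. Put $\pi=t(t+1)$. The group $k^2$ is the direct sum of $\{(x,x^2)\}$ and $\zeta\{(x,x^2)\}$. This gives $\tilde R=R+\zeta R$, together with the following:
\begin{enumerate}
\item[(a)] if $kf\subset M_n$, then $f$ vanishes at $0$ and $1$;
\item[(b)] if $f\in M_n$ and $f(0)=0$, then $f=\pi f'+\zeta\pi f''$ with $f',f''\in M_n$.
\end{enumerate}
Let $H_n=R\times M_n\times M_n$ be the Heisenberg group with product
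$$(r,f,z)(r',f',z')=(r+r',\,f+f',\,z+z'+rf').$$
Two elements commute exactly when their vectors $(r,f)\in E^2$ are linearly dependent. Hence every centralizer in $H_n$ is abelian or equals $H_n$. We let $G$ be the disjoint union of the nerves $BH_n$.

A product $\Pi=\prod_{i\in I}H_{n_i}$ has commutator subgroup $M=\prod_iM_{n_i}$. Thus a homomorphism $h\colon\Pi\to H_n$ induces a map $\chi\colon M\to M_n$, and we put $c=\chi(1)$. The proof of the next lemma begins with a classical idea of Mal'cev, which recovers a ring from its Heisenberg group.

\begin{lem}\label{lem:7.4}
Suppose there is no measurable cardinal. If $\chi\neq0$, then exactly one of the following holds:
\begin{enumerate}
\item[\rm(1)] $\chi(f)=c\,\rho(f_i)$, where $n_i=n$ and $\rho$ is an automorphism of $E$ preserving the pair of places $\{0,1\}$;
\item[\rm(2)] $\chi(f)=c\,\rho(\lim_uf_i(0))$, where $u$ is an ultrafilter on $I$, $\rho$ is an automorphism of $k$, and $c$ vanishes to order at least $2$ at both $0$ and $1$.
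\end{enumerate}
\end{lem}

\begin{proof}
For $r\in R^I$ and $f\in M$, let $v(r)$ and $w(f)$ be the vectors of $h(r,0,0)$ and $h(0,f,0)$. Each of these two families lies in a line of $E^2$, and $\chi(rf)=\det(v(r),w(f))$. So $v(1)\neq0$, and we may write $v(r)=\rho(r)v(1)$. Then $\chi(rf)=\rho(r)\chi(f)$, and $\rho\colon R^I\to E$ is a ring homomorphism. Its values lie in $\tilde R$, since all the functions $\rho(r)^j\chi(f)$ have at most simple poles at the points of $\tilde R$. Its values on idempotents define an ultrafilter $u$, and $\rho$ and $\chi$ depend only on germs along $u$.

Suppose first that $\rho$ has values in $k$. Its restriction to the diagonal $R$ kills $\pi\tilde R$. Indeed, if $\rho(x)\neq0$ with $x\in\pi\tilde R$, then $y\mapsto\rho(xy)/\rho(x)$ would extend it to a homomorphism $\tilde R\to k$, and any such homomorphism kills $\pi$. So $\rho|_R$ is evaluation at $0$ followed by an automorphism of $k$. By (b), $\chi$ kills the families vanishing at $0$, which gives the formula in (2). For $r\in R$, we also have $w(r)=\rho(r)w(1)$. By (a), the coordinates of $v(1)$ and $w(1)$ therefore vanish at $0$ and $1$. Their determinant $c$ vanishes there to order at least $2$.

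Suppose now that some $\rho(r)$ is nonconstant. For $x=r^4+r$, the function $\rho(x)$ is nonzero and vanishes at $0$. If $u$ is nonprincipal, then it is countably incomplete by hypothesis, so there is a function $N\colon I\to\NN$ tending to infinity along $u$. For $\epsilon\in\{0,1\}^\NN$, let $y_\epsilon=(\sum_{j<N(i)}\epsilon_jx_i^j)_i$. Then
$$\rho(y_\epsilon)\equiv\sum_{j<l}\epsilon_j\rho(x)^j\pmod{\rho(x)^l\tilde R}\qquad\text{for all }l.$$
So the $\rho(y_\epsilon)$ are distinct, which is impossible since $\tilde R$ is countable.

Hence $u$ is principal, say at $i$. The map $\rho\colon R\to\tilde R$ is injective, because nonzero ideals of $R$ have finite index. It extends to an embedding $E\to E$ of some finite degree $d$, and $\chi(f)=c\,\rho(f_i)$. For $p_j\in P_{n_i}$, we have $c\,\rho(\pi)/\rho(p_j)\in M_n$. For large $j$, the places lying over $p_j$ are points of $\tilde R$ at which $c\,\rho(\pi)$ is a unit. They are therefore unramified and belong to $P_n$. Their degrees are at least $j!$ and have sum $d\cdot j!<(j+1)!$, so the only such place is $p_j$ itself. Thus $d=1$ and $n_i=n$. Finally, $\rho(\tilde R)\subset\tilde R$, so $\rho$ permutes the places $0$ and $1$. The two cases are exclusive, since $\chi$ has finite image only in (2).
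\end{proof}

Fix $V$ as in Lemma \ref{lem:7.2}. Say that $h$ is of \emph{projection type} if it satisfies (1) with $c(0)\neq0$, or equivalently $c(1)\neq0$. Define $V(h)\colon V^I\to V$ to be:
\begin{enumerate}
\item[(i)] the $i$th projection, if $h$ is of projection type;
\item[(ii)] $\alpha_{m,u}$, if $h$ satisfies (2), $c$ has order exactly $2$ at both $0$ and $1$, and $n_i=m$ for $u$--almost all $i$;
\item[(iii)] zero in all other cases.
\end{enumerate}

\begin{lem}\label{lem:7.5}
If there is no measurable cardinal, this defines a product-preserving functor $\Pi\mapsto V(\Pi)=V^I$ from products of the $H_n$ to abelian groups. For all $m,n,u$, there is a homomorphism $h\colon H_m^I\to H_n$ with $V(h)=\alpha_{m,u}$.
\end{lem}

\begin{proof}
Projections go to projections. We must check that $V(hg)=V(h)V(g)$ for $h\colon\Pi\to H_n$ and $g\colon\Pi'\to\Pi$ with components $g_i$. This is clear if $\chi_h=0$. If $h$ satisfies (1), then $\chi_{hg}=c\,\rho\chi_{g_i}$. When $c(0)\neq0$, the orders at $0$ and $1$ are unchanged up to interchange, so $V(hg)=V(g_i)$. When $c(0)=0$, both orders increase, so $V(hg)=0$.

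Suppose $h$ satisfies (2). If $g_i$ is not of projection type, then the values of $\chi_{g_i}$ vanish at $0$, and the values of $V(g_i)$ are values of operations $\alpha$. If this happens for $u$--almost all $i$, then both sides vanish by Lemma \ref{lem:7.2}(ii). Otherwise, almost every $g_i$ is of projection type, with an index $j(i)$ whose factor in $\Pi'$ is $H_{n_i}$. Then $hg$ satisfies (2), with ultrafilter $j_*u$ and with constant in $k^\times c$. The two sides agree by Lemma \ref{lem:7.2}(i).

For the last assertion, take
$h\bigl((r_i,f_i,z_i)_i\bigr)=\bigl(\pi\lim_ur_i(0),\ \pi\lim_uf_i(0),\ \pi^2\lim_uz_i(0)\bigr)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:7.1}}\label{sec:7.6}
Suppose there is no measurable cardinal. We construct a cosimplicial group $\Pi^\bullet$, whose terms are products of the $H_n$, with a natural simplicial map
$$\xi\colon\Hom(\Pi^\bullet,-)\longrightarrow BV(-)$$
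which is a trivial fibration at each $H_n$. This is the usual skeletal construction of a free resolution. Start with $\Pi^0=1$. At stage $s\geq1$, for each $n$ and each lifting problem for $\partial\Delta^s\to\Delta^s$ against $\xi$ at $H_n$, adjoin a factor $H_n$ in degree $s$ together with its degenerate copies. The map $\xi$ extends by the Yoneda lemma, because $V$ preserves products.

The cosimplicial pointed space $B\Pi^\bullet$ is Reedy cofibrant, since $B\Pi^0=*$ (see \cite[Example 2.4]{Bou}). Each member of $\G_*$ is equivalent to a disjoint union of nerves of groups, and these groups are products of abelian groups and groups $H_n$. For any such group $T$, the space $\map(B\Pi^\bullet,BT)=\Hom(\Pi^\bullet,T)$ is a Kan complex. Hence $B\Pi^\bullet$ is a Kan object by Lemma \ref{lem:2.2}(i).

Put $F=\prod_n(BH_n)^\NN$ and $Y=\B(*,F,*)$, which do not depend on $\kappa$. A map $K\to Y$ amounts to a sequence of loops in $\map(K,BH_n)$ for each $n$, where a \emph{loop} is an edge with both ends at the constant map. Choose $B\Pi^\bullet\to Y$ so that $\xi$ carries each of its sequences onto $V_\omega$.

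If (S) held for $\emptyset\to Y$, this map would factor through a Kan object $K$ in a set independent of $\kappa$. Let $W_n\subset V$ be the image of the loops under
$$\map(K,BH_n)\longrightarrow\Hom(\Pi^\bullet,H_n)\longrightarrow BV.$$
It contains $V_\omega$, and it is a subgroup because $\map(K,BH_n)$ is a Kan complex. By naturality and Lemma \ref{lem:7.5}, we have $\alpha_{m,u}(W_m^I)\subset W_n$. Hence $W_0=V$ by Lemma \ref{lem:7.2}(iii), and there are at least $\kappa$ maps $K^1\to BH_0$. This is false for large $\kappa$. \qed

\medskip
The same argument applies to the set $\{BH_n\}_{n\in\NN}$. So the conclusion of Corollary \ref{cor:4.3}, that (S) holds for every set, is not provable in ZFC.

\end{document}
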